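\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\vdist}{vdist}
\DeclareMathOperator{\lk}{lk}

\title{Exponentially long combinatorial segments via stacking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Combinatorial segment, diameter, one-point suspension, stacking, vertex-decomposable complex}
\subjclass[2020]{Primary 52B05; Secondary 90C60}

\begin{document}

\begin{abstract}
Labb\'e, Manneville and Santos found vertex-decomposable simplicial $d$-polytopes with $N+\Theta(d^2)$ vertices in which two facets cannot be joined by a combinatorial segment of fewer than $2^{d-3}N$ steps. We give a simpler proof of their theorem. Our polytopes arise from a polygon by one-point suspensions and stackings, and the induction carries a single hypothesis. The argument makes no use of monotonicity and works for all target sets at once.
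\end{abstract}

\maketitle

\section{Introduction}

Most upper bounds on the diameter of polytopes come with a rule for building a path, and about each such rule one may ask:
\begin{quote}
\emph{Can the rule be forced to take exponentially many steps, even in a polytope of small diameter?}
\end{quote}
We work with simplicial $d$-polytopes on $n$ vertices, and with paths that move between adjacent facets. The polytope is called \emph{Hirsch} if any two facets are at most $n-d$ steps apart. Santos~\cite{San12} showed that this can fail, and a superpolynomial lower bound has recently been announced by OpenAI (see the account in~\cite{CW26}). The classical upper bounds are $2^{d-3}n$, due to Larman~\cite{Lar70}, and the quasi-polynomial bound of Kalai and Kleitman~\cite{KK92}.

The rule that concerns us is the \emph{combinatorial segment} of Adiprasito and Benedetti~\cite{AB14}, with which they proved that flag polytopes are Hirsch. It follows a shortest path in the graph of the polytope, and gets around each vertex of that path by recursion in its link. Labb\'e, Manneville and Santos~\cite{LMS17} gave a step-by-step description of these segments, under the name of \emph{monotone conservative paths}, and Benedetti and Menara~\cite{BM26} have since used it to bound the diameter of complexes that are close to flag. In a simplicial polytope such paths always obey Larman's bound~\cite[Theorem~3.5]{LMS17}. The main result of~\cite{LMS17} is that they may do essentially no better.

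\begin{theorem}[Labb\'e--Manneville--Santos~{\cite[Theorem~4.5]{LMS17}}, see Theorem~\ref{thm:main}]
\label{thm:intro}
Let $d\ge2$ and $N\ge4$. Some simplicial $d$-polytope with $N+\Theta(d^2)$ vertices has a vertex-decomposable boundary and two facets that cannot be joined by a monotone conservative path of fewer than $2^{d-3}N$ steps.
\end{theorem}

These polytopes are Hirsch, because vertex-decomposability implies the Hirsch bound~\cite[Corollary~2.11]{PB80}. So the answer to the question above is yes for this rule. For coherent monotone paths, an exponential lower bound was recently obtained by Black and Xue~\cite{BX26}.

The original proof of Theorem~\ref{thm:intro}, the only one we know of, doubles the length of the paths each time the dimension goes up. Its inductive step~\cite[Lemma~4.4]{LMS17} is a one-point suspension followed by three rounds of edge subdivisions, arranged so that the links of both suspension vertices remain isomorphic to the previous sphere. Four conditions are carried along: two length bounds for different target sets (one of which also prescribes the last facet), a bound on a vertex-distance, and the exact degrees of two vertices.

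We replace these four conditions by one, thanks to two changes.
\begin{itemize}
\item \emph{We forget the target set.} All we need is that the anchors of the path form a shortest vertex path, and that the same holds recursively in links. So we never have to identify a target set in a link, or the facet at which a piece of the path ends.
\item \emph{We let the links change.} We ask for a lower bound that survives arbitrary stackings inside two marked facets. The links of the suspension vertices then need not be preserved, and a row of stackings at each end does the work of the edge subdivisions. No degrees have to be controlled.
\end{itemize}
The idea of doubling by a one-point suspension belongs to~\cite{LMS17}. Our rows of stackings are modelled on the rows of simplices that are glued to the boundary of a ball in~\cite[Lemma~4.1]{LMS17}, and cutting a path at its anchors goes back to~\cite{AB14}. What is new is the inductive hypothesis, which lets such rows work in a sphere.

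Section~\ref{sec:paths} recalls the definitions and proves the one fact about paths that we need. Section~\ref{sec:long} contains the construction. The only results used without proof are the standard ones in Lemma~\ref{lem:operations}.

\section{Conservative paths and their anchors}
\label{sec:paths}

\subsection{Preliminaries on spheres}

In this paper a \defn{$(d-1)$-sphere} is the boundary complex of a simplicial $d$-polytope, so each of its facets is a set of $d$ vertices. The \defn{link} $\lk_C(p)$ of a vertex $p$ in such a sphere $C$ is the $(d-2)$-sphere with facets $F\ssm\{p\}$, where $F$ runs over the facets containing $p$. For $d\ge2$ the graph of $C$ is connected, and we write $\vdist$ for the distance in it between vertices or sets of vertices. A \defn{dual path} of \defn{length} $\ell$ is a sequence of facets $[F_0,\dots,F_\ell]$ in which consecutive facets share exactly $d-1$ vertices.

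A pure complex is \defn{vertex-decomposable} if it is a simplex, or if it has a vertex whose link and deletion are vertex-decomposable, the deletion being pure of the same dimension as the complex. Cycles are examples: delete any vertex, and then keep deleting an end of the remaining path.

We use two operations on a sphere $C$ of dimension at least one.
\begin{itemize}
\item To \defn{stack} a new vertex $z$ on a facet $F$ is to replace $F$ by the facets $(F\ssm\{w\})\cup\{z\}$ for $w\in F$. If $\dim C\ge2$, this destroys no edge; it stacks $z$ on $F\ssm\{p\}$ in the link of each $p\in F$, and leaves the links of the other vertices of $C$ unchanged.
\item The \defn{one-point suspension} at a vertex $x$ replaces $x$ by two new vertices $u$ and $v$. Each facet $F\not\ni x$ gives two facets $F\cup\{u\}$ and $F\cup\{v\}$, and each facet $F\ni x$ gives the facet $(F\ssm\{x\})\cup\{u,v\}$. Thus the link of $u$ is $C$ with $x$ renamed $v$, and the link of $v$ is $C$ with $x$ renamed $u$.
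\end{itemize}

\begin{lemma}
\label{lem:operations}
Both operations turn spheres into spheres, and both preserve vertex-decomposability.
\end{lemma}

A stacking is realized by adding a point just beyond the facet. A one-point suspension is realized by placing the polytope in $\mathbb{R}^d\times\{0\}$ and replacing the vertex $(x,0)$ by $(x,1)$ and $(x,-1)$. The second assertion is due to Provan and Billera~\cite[Proposition~2.5 and Theorem~2.7]{PB80}, who call one-point suspensions wedges and treat stackings as a case of stellar subdivisions.

\subsection{Conservative paths}

The following notions are those of~\cite[Section~2.2]{LMS17}. Let $S$ be a nonempty set of vertices of $C$, the \defn{target set}. A vertex $p$ determines a target set $S_p$ in $\lk_C(p)$. If $p\notin S$, it consists of the neighbors $w$ of $p$ with $\vdist(w,S)=\vdist(p,S)-1$. If $p\in S$, it consists of the neighbors of $p$ in $S$.

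An order $(w_1,\dots,w_d)$ of a facet $F$ is \defn{admissible} for $S$ if $\vdist(w_1,S)=\vdist(F,S)$ and $(w_2,\dots,w_d)$ is admissible for $S_{w_1}$ in $\lk_C(w_1)$. The recursion stops when the facet has one vertex or the target set is empty, and then every order is admissible. In particular, any vertex of $F$ closest to $S$ comes first in some admissible order. The first vertex of an ordered facet is its \defn{anchor}.

\begin{definition}
A dual path $[F_0,\dots,F_\ell]$ of facets, each ordered admissibly for $S$, is \defn{conservative} towards $S$ if for $t=1,\dots,\ell$:
\begin{enumerate}
\item[(C1)] the vertex in $F_{t-1}\ssm F_t$ is the last one in the order of $F_{t-1}$;
\item[(C2)] no admissible order of $F_t$ shares a longer initial segment with the order of $F_{t-1}$ than the chosen one does.
\end{enumerate}
We call a path conservative if it is conservative towards some target set.
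\end{definition}

A \defn{monotone conservative path} is a conservative path along which a certain vector of distances decreases lexicographically. Our lower bound holds for all conservative paths, so this extra condition will play no role.

\begin{lemma}
\label{lem:anchors}
Let $[F_0,\dots,F_\ell]$ be a conservative path in a sphere $C$ of dimension at least two. List its anchors in order as $p_0,\dots,p_k$, omitting consecutive repetitions, and let $F_{t_i}$ be the first facet anchored at $p_i$. Then:
\begin{enumerate}
\item[(i)] $p_0,\dots,p_k$ is a shortest path from $p_0$ to $p_k$ in the graph of $C$;
\item[(ii)] for $0<i<k$, there is a conservative path of length $t_{i+1}-t_i$ in $\lk_C(p_i)$ whose first facet contains $p_{i-1}$ and whose last anchor is $p_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the target set and write $h=\vdist(\,\cdot\,,S)$. Consider a step from a facet $F$, anchored at $p$, to a facet $G$. By (C1) we have $p\in G$. If $h(G)=h(p)$, then some admissible order of $G$ begins with $p$, so $G$ is anchored at $p$ by (C2). Otherwise the vertex $q\in G\ssm F$ is the only vertex of $G$ closer to $S$ than $p$. It is therefore the anchor of $G$, and $h(q)=h(p)-1$ since $q$ is adjacent to $p$. Hence consecutive anchors are adjacent and $h(p_i)=h(p_0)-i$. As $h$ changes by at most one along an edge, (i) follows.

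For (ii), put $p=p_i$, and note that $p\notin S$ because $i<k$. The facets $F_t$ with $t_i\le t\le t_{i+1}$ all contain $p$. Removing $p$ from them gives a dual path in $\lk_C(p)$, whose first facet contains $p_{i-1}$ by (C1). For $t_i\le t<t_{i+1}$, the admissible orders of $F_t$ that begin with $p$ are exactly those in which $p$ is followed by an order admissible for $S_p$. So, with the inherited orders, the path in the link is conservative towards $S_p$ up to its next-to-last facet, and its last step satisfies (C1). Give its last facet an order that is admissible for $S_p$ and satisfies (C2). By the first paragraph, $p_{i+1}$ is the only vertex of this facet in $S_p$, so it is the anchor.
\end{proof}

\section{Stackings make conservative paths exponentially long}
\label{sec:long}

\subsection{Doubling the length}

Let $A$ and $B$ be disjoint facets of a sphere $C$. An \defn{extension} of $(C,A,B)$ is a sphere $K$ obtained from $C$ by zero or more stackings, each made on $A$, on $B$, or on a facet created by an earlier one. In other words, $A$ and $B$ get subdivided and nothing else changes. We call their subdivisions $K_A$ and $K_B$ the \defn{caps} of $K$, and the added vertices the \defn{inner} vertices of the caps. Observe that
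\begin{equation}
\label{eq:inner}
\text{a facet of $K$ that contains an inner vertex of a cap is a facet of that cap.}\tag{$*$}
\end{equation}

\begin{definition}
A \defn{crossing} of $K$ is a conservative path whose first facet belongs to one of the two caps and whose last anchor is a vertex of the other. We say that $(C,A,B)$ is \defn{$L$-slow} if every crossing of every extension has length at least $L$.
\end{definition}

\begin{lemma}
\label{lem:doubling}
Let $C$ be a $(d-1)$-sphere with $n$ vertices, $d\ge2$, and suppose that $(C,A,B)$ is $L$-slow. Then stackings and a single one-point suspension turn $C$ into a $d$-sphere $C'$ with $n+4d+4$ vertices and with disjoint facets $A'$, $B'$ such that $(C',A',B')$ is $2L$-slow.
\end{lemma}

\begin{proof}
Stack a vertex $x$ on $A$, and take the one-point suspension at $x$, with new vertices $u$ and $v$. Among its facets are $B\cup\{u\}$ and $B\cup\{v\}$. Give the vertices of $B$ two sets of names, $B=\{u_1,\dots,u_d\}=\{v_1,\dots,v_d\}$. For $i=d+1,\dots,3d+1$ in turn, stack new vertices
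\[
u_i \ \text{ on } \ \{u,u_{i-d},\dots,u_{i-1}\}
\qquad\text{and}\qquad
v_i \ \text{ on } \ \{v,v_{i-d},\dots,v_{i-1}\}.
\]
Each round creates the two facets needed for the next. The result is $C'$, which has $n+2+2(2d+1)$ vertices. The last round creates the disjoint facets
\[
A':=\{u_{2d+1},\dots,u_{3d+1}\}
\qquad\text{and}\qquad
B':=\{v_{2d+1},\dots,v_{3d+1}\}.
\]
For $i>d$, the neighbors of $u_i$ in $C'$ are $u$ and the $u_j$ with $0<|i-j|\le d$, and likewise for $v_i$. See Figure~\ref{fig:doubling}.

Let $\Gamma$ be a crossing of an extension $K$ of $(C',A',B')$. The construction is symmetric in $u$ and $v$, so we may assume that $\Gamma$ starts in $K_{A'}$.

\smallskip
\emph{Step 1: $\Gamma$ has four consecutive anchors $a,u,v,b$ with $a\in A'$ and $b\in B'$.}
Let $U$ consist of $u$, the $u_i$ with $i>d$, and the vertices of $K_{A'}$. Define $V$ in the same way from $v$, the $v_i$ and $K_{B'}$. The sets $U$, $V$, $B$ are pairwise disjoint. In $K$, all neighbors of $U\ssm\{u\}$ lie in $U\cup B$ and all neighbors of $A'$ lie in $U$; the same holds for $V$, $v$ and $B'$. In particular, $uv$ is the only edge between $U$ and $V$.

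By Lemma~\ref{lem:anchors}(i), the anchors of $\Gamma$ form a shortest path from a vertex of $K_{A'}$ to a vertex of $K_{B'}$. By~\eqref{eq:inner}, this path passes through some $a\in A'$ and later through some $b\in B'$. The part from $a$ to $b$ has at most three edges, because $a,u,v,b$ is a path in $K$. So each of its vertices is equal or adjacent to $a$ or $b$, and lies in $U\cup V$. This part must then use the edge $uv$, and hence it is $a,u,v,b$.

\smallskip
\emph{Step 2: $\Gamma$ takes at least $L$ steps around each of $u$ and $v$.}
Neither $A'$ nor $B'$ contains $u$, so the link of $u$ is the same in $K$ as in $C'$. It is obtained from $C$ by stacking $v$ on $A$, and then $u_{d+1},\dots,u_{3d+1}$ inside $B$. Thus $\lk_K(u)$ is an extension of $(C,A,B)$, in which $v$ is an inner vertex of one cap and $a$ is an inner vertex of the other. In the same way $\lk_K(v)$ is an extension of $(C,A,B)$, in which $u$ and $b$ are inner vertices of different caps.

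Now apply Lemma~\ref{lem:anchors}(ii) at the anchors $u$ and $v$. We obtain a conservative path in $\lk_K(u)$ from a facet containing $a$ to the anchor $v$, and one in $\lk_K(v)$ from a facet containing $u$ to the anchor $b$. By~\eqref{eq:inner} both are crossings, so each has length at least $L$. Their lengths add up to at most the length of $\Gamma$, which is therefore at least $2L$.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[block/.style={draw,rounded corners,fill=blue!12,minimum height=7mm,inner sep=4pt},
vertex/.style={draw,circle,inner sep=2pt}]
\node[block] (A) at (-5.4,0) {$A'$};
\node[block] (P) at (-2.7,0) {$u_{d+1},\dots,u_{2d}$};
\node[block] (B) at (0,0) {$B$};
\node[block] (Q) at (2.7,0) {$v_{d+1},\dots,v_{2d}$};
\node[block] (Z) at (5.4,0) {$B'$};
\node[vertex] (u) at (-1.6,1.8) {$u$};
\node[vertex] (v) at (1.6,1.8) {$v$};
\draw (A)--(P)--(B)--(Q)--(Z);
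\draw (P)--(u)--(B)--(v)--(Q);
\draw[ultra thick] (A)--(u)--(v)--(Z);
\end{tikzpicture}
\caption{Adjacencies between groups of vertices of $C'$. The rest of the graph is attached only to $u$, $v$ and $B$. The thick route is the only way from $A'$ to $B'$ with three edges.}
\label{fig:doubling}
\end{figure}

\subsection{The polytopes}

Theorem~\ref{thm:intro} is the case $m=\lceil N/2\rceil$ of the following statement.

\begin{theorem}
\label{thm:main}
For all $d\ge2$ and $m\ge1$, there is a simplicial $d$-polytope with $2m+2d^2+2d-10$ vertices, vertex-decomposable boundary, and two facets $A$ and $B$ with the following property. Every conservative path from $A$ to $B$ or from $B$ to $A$, whatever its target set, has length at least $2^{d-2}m$.
\end{theorem}

\begin{proof}
Start from a cycle with $2m+2$ vertices and mark two opposite edges. In any extension, the two caps are separated by two arcs of $m$ edges each. A dual path that starts in one cap and reaches a vertex of the other must visit all edges of one of these arcs. So the marked cycle is $m$-slow.

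Applying Lemma~\ref{lem:doubling} $d-2$ times gives a $2^{d-2}m$-slow triple $(C,A,B)$, where $C$ is a $(d-1)$-sphere with
\[
2m+2+\sum_{j=2}^{d-1}(4j+4)=2m+2d^2+2d-10
\]
vertices. By Lemma~\ref{lem:operations}, $C$ is the boundary of a simplicial $d$-polytope and is vertex-decomposable. Finally, $C$ is an extension of $(C,A,B)$ with caps $A$ and $B$, and a conservative path from one of these facets to the other is a crossing of it.
\end{proof}

\begin{remark}
We close with three observations.
\begin{itemize}
\item The theorem is not vacuous, since monotone conservative paths from $A$ to $B$ exist by~\cite[Corollary~2.10]{LMS17}. The leading term $2d^2$ in the number of extra vertices is the same as in the original construction.
\item The two facets are close to each other. In Lemma~\ref{lem:doubling}, the facets $\{u_{i-d},\dots,u_i\}$ and $\{v_{i-d},\dots,v_i\}$ with $d<i\le3d+1$ form a dual path of length $4d+1$ from $A'$ to $B'$. So for $d\ge3$ the facets of Theorem~\ref{thm:main} are at most $4d-3$ steps apart, regardless of $m$.
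\item The proofs of Lemmas~\ref{lem:anchors} and~\ref{lem:doubling} apply equally to piecewise linear balls. Starting from a path with $m+2$ edges, with its two end edges marked, one obtains $(d-1)$-balls with $m+\Theta(d^2)$ vertices and the bound $2^{d-2}m$. This is~\cite[Theorem~4.2]{LMS17} with a larger constant in the quadratic term.
\end{itemize}
\end{remark}

\end{document}
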